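\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Sscr}{\mathscr{S}}
\newcommand{\Phat}{\widehat{\mathcal{P}}}
\newcommand{\Ehat}{\widehat{\mathcal{E}}}
\newcommand{\Zhat}{\widehat{\mathcal{Z}}}
\newcommand{\Xhat}{\widehat{\mathcal{X}}}
\newcommand{\Jhat}{\widehat{\mathcal{J}}}
\newcommand{\Chat}{\widehat{\mathcal{C}}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
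\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent$\rhd$ \textsc{#1}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\bf A short proof of the spine decomposition\\ of multitype growth-fragmentation processes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Da Silva and Pardo showed that the spine of a multitype self-similar growth-fragmentation is the Lamperti transform of an explicit Markov additive process, and that the fragments it leaves behind start independent copies of the original system. We give a short proof of this theorem. Cutting the spine at its first change of generation leads to the linear differential equation $y'=(F+B)y$, where the matrix $F$ describes the motion of a cell and the matrix $B$ its births. This one equation gives the Markov property of the spine, its matrix exponent and the absence of explosion in the Lamperti time scale.
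\par}

\bigskip

\section{Introduction}

In a self-similar growth-fragmentation, as defined by Bertoin \cite{Ber17}, the size of a cell follows a self-similar Markov process, and the mass lost in each negative jump becomes a new cell. These systems describe scaling limits of perimeters in random planar maps \cite{BCK18,BBCK18}. A basic tool for studying them is the spine decomposition of Bertoin, Budd, Curien and Kortchemski \cite[Theorem 4.2]{BBCK18}. After biasing by an additive martingale, the system consists of one distinguished line of descent with an explicit law, along which unbiased systems are grafted.

Da Silva \cite{DS21} extended the decomposition to signed cells, by changing the driving process so as to return to the positive case. Da Silva and Pardo then treated any finite set of types \cite[Theorem 4.3]{DP21}, and later an isotropic model in $\R^d$ \cite{DP23}. Related decompositions are due to Stephenson \cite{Ste18} for multitype pure fragmentations, to Shi and Watson \cite{SW19} for compensated fragmentations, and to Bertoin, Curien and Riera \cite{BCR24} for self-similar Markov trees. Liang, Ren, Shi and Yang \cite{LRSY25} have one for Markov additive processes (MAPs) that branch locally and at a finite rate.

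The aim of this note is a simpler proof of the main theorem of \cite{DP21}, stated below as Theorem~\ref{thm:main}. The original proof takes as evident that the spine is Markovian, and then finds the three characteristics of its MAP one at a time. The L\'evy exponents come from a comparison with a tilted L\'evy process, as in \cite{BBCK18}. The laws of the transition jumps and the transition rates come from two geometric series over generations. A separate computation of multitype cumulants is also needed.

None of these computations is required here. We never stop the spine when its type changes. We stop it only at its first change of generation, which gives a renewal equation, and this equation is Duhamel's formula for the exponential of a sum of two matrices. Since it holds for functionals of the whole future of the spine, solving it proves the Markov property and identifies the exponent at the same time. We use no result of \cite{DP21}, no irreducibility assumption and no temporal branching property.

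The ingredients are classical. The size-biasing argument goes back to Lyons, Pemantle and Peres \cite{LPP95} and Lyons \cite{Lyo97}. Lemma~\ref{lem:first}, which also yields the independence of the grafted systems, is a detailed form of the first-generation identity used in \cite{BBCK18,DS21,DP21}. Deriving an integral equation from the first branching event is standard for branching Markov processes, see \cite{INW68,HK23}. Here a cell may give birth at a dense set of times, so the first change of generation of the spine takes the place of that event. What we add is the observation that the resulting equation determines the whole law of the spine.

Sections \ref{sec:ssmp} and \ref{sec:gf} recall the model. The theorem is stated in Section \ref{sec:statement} and proved in Section \ref{sec:proof}.

\section{Self-similar Markov processes with types}\label{sec:ssmp}

\noindent\textbf{Markov additive processes.}
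Fix a finite set $\Ical$ and a MAP $(\xi,\Theta)$ on $\R\times\Ical$, with law $\mathtt{P}_i$ when started from $(0,i)$. Thus $\Theta$ is a Markov chain with intensity matrix $(q_{i,k})$. While $\Theta=i$, the process $\xi$ moves as a possibly killed L\'evy process with Laplace exponent $\psi_i$ and L\'evy measure $\Lambda_i$. When $\Theta$ goes from $i$ to $k$, $\xi$ makes an independent jump with law $\Lambda_{U_{i,k}}$ and Laplace transform $G_{i,k}$. The \emph{matrix exponent} $F$ has entries
\begin{equation}\label{eq:F}
F_{i,i}(q)=\psi_i(q)+q_{i,i},\qquad F_{i,k}(q)=q_{i,k}G_{i,k}(q)\quad(k\neq i).
\end{equation}
For every complex $q$ such that $F(\operatorname{Re}q)$ is finite, one has \cite[Section XI.2]{Asm03}
\begin{equation}\label{eq:exp}
\mathtt{E}_i\big[\e^{q\xi(t)};\,\Theta(t)=k\big]=\big(\e^{tF(q)}\big)_{i,k}.
\end{equation}
Killed paths contribute $0$ to such expectations. Moreover, for real $\gamma$, the matrix $F(\gamma)$ is finite as soon as $\mathtt{E}_i[\e^{\gamma\xi(t)}]<\infty$ for all $i$ and some $t>0$. Indeed, restricting the expectation to the event that $\Theta$ does not jump before time $t$ gives $\psi_i(\gamma)<\infty$. Restricting it to the event that $\Theta$ jumps exactly once, to $k$, gives $q_{i,k}G_{i,k}(\gamma)<\infty$.

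\head{Marks.}
As in \cite{DP21}, we are given decompositions $\Lambda_i=\sum_k\Lambda_i^{(k)}$ and $\Lambda_{U_{i,l}}=\sum_k\Lambda_{U_{i,l}}^{(k)}$, and each negative jump carries a mark $k\in\Ical$ recording the summand it comes from. While $\Theta=i$, negative jumps with size in $\dd y$ and mark $k$ therefore occur at rate
\[
\Pi_{i,k}(\dd y):=\Lambda_i^{(k)}(\dd y)+\sum_{l\ne i}q_{i,l}\,\Lambda^{(k)}_{U_{i,l}}(\dd y).
\]
We regard the marks as part of the path. The marked process is strong Markov. It also satisfies the compensation formula \cite{Cin75}: the sum of a nonnegative predictable function over the marked negative jumps has the same mean as its integral against $\dd s\,\Pi_{\Theta(s-),k}(\dd y)$, summed over $k$. We define the \emph{birth matrix} $B$ by
\[
B_{i,k}(q):=\int_{(-\infty,0)}(1-\e^y)^q\,\Pi_{i,k}(\dd y).
\]

\head{The Lamperti transform.}
Fix $\alpha\in\R$. For $z=(x,i)\in(0,\infty)\times\Ical$, let $\Pb_z$ be the law of the marked process $Z=(X,J)$ defined, under $\mathtt{P}_i$, by
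\begin{equation}\label{eq:lamperti}
Z\Big(\int_0^s\big(x\e^{\xi(r)}\big)^{\alpha}\,\dd r\Big)=\big(x\e^{\xi(s)},\Theta(s)\big),
\end{equation}
and sent to a cemetery state $\partial$ at the time $\zeta$ when this clock runs out. This is the \emph{self-similar Markov process with types} of index $\alpha$ associated with $(\xi,\Theta)$.

A time $s\in(0,\zeta)$ at which $X$ jumps downwards is called a \emph{birth time}. We write $J_\Delta(s)$ for the mark of that jump, and
\[
Y(s):=\big(|\Delta X(s)|,\,J_\Delta(s)\big).
\]
Sums over $s$ will always range over birth times. If $\alpha=0$ and $x=1$, then $|\Delta X(s)|=\e^{\xi(s-)}(1-\e^{\Delta\xi(s)})$, so the compensation formula and \eqref{eq:exp} give
\begin{equation}\label{eq:comp}
\Eb_{1,i}\Big[\sum_{s\le t}|\Delta X(s)|^q f_{J_\Delta(s)}(s)\Big]=\int_0^t\big(\e^{sF(q)}B(q)f(s)\big)_i\,\dd s
\end{equation}
for measurable vector-valued $f$. This holds in $[0,\infty]$ if $q$ is real, $F(q)$ is finite and $f\geq0$. It holds for complex $q$ and bounded complex $f$ if $F$ and $B$ are finite at $\operatorname{Re}q$.

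\section{Multitype growth-fragmentation processes}\label{sec:gf}

\subsection{The cell system}

We keep the standing assumption of \cite{DP21} that $X$ is absorbed in finite time or tends to $0$. It serves only to list the birth times as $\beta_1,\beta_2,\dots$ by decreasing size of the jump, ties being broken by time.

A \emph{cell system} is a family $\Ccal=(\Zcal_u)_{u\in\mathbb{U}}$ of marked paths indexed by $\mathbb{U}=\bigcup_{n\ge0}\N^n$. Its law $\Pcal_z$ is defined recursively. The Eve cell $\Zcal_\varnothing$, which we also denote by $Z$, has law $\Pb_z$. Given $Z$, the subsystems $\Ccal_a:=(\Zcal_{aw})_{w\in\mathbb{U}}$, $a\in\N$, are independent with laws $\Pcal_{Y(\beta_a)}$. Cells that are never born are identically $\partial$. The birth time $b_u$ of a cell is that of its mother plus her age when it is born, with $b_\varnothing=0$.

The \emph{growth-fragmentation} associated with $\Ccal$ is the process $\mathbf{X}$ whose value at time $t$ is the multiset of the states $\Zcal_u(t-b_u)$ of the cells alive at that time. Its law under $\Pcal_z$ is denoted by $\mathbf{P}_z$.

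\subsection{The genealogical martingale}

Let $\omega\in\R$ and let $v=(v_i)_{i\in\Ical}$ be a positive vector. Put $h(x,i):=v_ix^\omega$ and $h(\partial):=0$. We assume from now on that $(v,\omega)$ is \emph{admissible}, which means that
\begin{equation}\label{eq:adm}
\Eb_z\Big[\sum_s h(Y(s))\Big]=h(z)\qquad\text{for all } z.
\end{equation}
By scaling, it is enough to require this for initial size $1$. Let $\Gscr_n:=\sigma(\Zcal_u,|u|\le n)$. For $|u|=n+1$, the state $\Zcal_u(0)$ is $\Gscr_n$--measurable, and \eqref{eq:adm} gives
\begin{equation}\label{eq:mart}
\Ecal_z\Big[\sum_{a\in\N}h(\Zcal_{ua}(0))\,\Big|\,\Gscr_n\Big]=h(\Zcal_u(0)).
\end{equation}
In particular, $\mathcal{M}(n):=\sum_{|u|=n+1}h(\Zcal_u(0))$ is a martingale with mean $h(z)$.

\section{The spine decomposition}

\subsection{The change of measure and the main theorem}\label{sec:statement}

\noindent\textbf{The biased system.}
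Let $\Phat_z$ be the law of a cell system with a distinguished leaf $\Lcal\in\N^\N$ such that
\begin{equation}\label{eq:def}
h(z)\,\Ehat_z\big[\Phi;\,\Lcal(n+1)=u\big]=\Ecal_z\big[\Phi\,h(\Zcal_u(0))\big]
\end{equation}
for all $n\ge0$, all $|u|=n+1$ and all $\Gscr_n$--measurable $\Phi\ge0$. Here $\Lcal(n)$ is the ancestor of $\Lcal$ in generation $n$. These prescriptions are consistent by \eqref{eq:mart}, so $\Phat_z$ exists by Kolmogorov's theorem. In words, the system is biased by $\mathcal{M}(n)$, and $\Lcal(n+1)$ is drawn with probability proportional to its term in that sum. The \emph{spine} $\Zhat=(\Xhat,\Jhat)$ is given by
\[
\Zhat(t):=\Zcal_{\Lcal(n)}\big(t-b_{\Lcal(n)}\big)\qquad\text{for } b_{\Lcal(n)}\le t<b_{\Lcal(n+1)},
\]
and $\Zhat(t):=\partial$ for $t\ge b_\Lcal:=\lim_n b_{\Lcal(n)}$.

\head{The systems left behind.}
Give the label $(n,j)$ to the $j$-th largest negative jump of $\Xhat$ during $(b_{\Lcal(n)},b_{\Lcal(n+1)}]$, and let $x(n,j)$ be its absolute size. To this jump we attach a cell system $\Chat_{n,j}$.
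\begin{itemize}
\item A jump before time $b_{\Lcal(n+1)}$ is the birth of a daughter of $\Lcal(n)$. Then $\Chat_{n,j}$ is the subsystem of that daughter.
\item At time $b_{\Lcal(n+1)}$ the spine passes to a daughter, so it jumps down by the size of the mother just after the division. Then $\Chat_{n,j}$ has the remaining life of the mother as its Eve cell, and contains her later daughters, ranked afresh, with their descendants.
\end{itemize}
In both cases $\Chat_{n,j}$ starts from a state $z_{n,j}=(x(n,j),\Jhat_{n,j})$, and we write $\widehat{\mathbf{X}}_{n,j}$ for its growth-fragmentation. If there is no $(n,j)$--jump, then $z_{n,j}=\partial$ and the system is empty.

Let $S_n$ be the marked path of the cell $\Lcal(n)$ up to and including the birth of $\Lcal(n+1)$, and let $\Sscr:=\sigma(S_n,n\ge0)$. Knowing $\Sscr$ amounts to knowing the spine, the labels of its negative jumps and the types $\Jhat_{n,j}$. Finally, with $D:=\operatorname{diag}(v_i,i\in\Ical)$, set
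\begin{equation}\label{eq:Fhat}
\Fhat(q):=D^{-1}\big(F(\omega+q)+B(\omega+q)\big)D.
\end{equation}
Entry by entry, this is the matrix of \cite{DP21}:
\[
\Fhat_{i,k}(q)=
\begin{cases}
\kappa_i(\omega+q) & \text{if } k=i,\\[1mm]
\displaystyle\frac{v_k}{v_i}\Big(\int_{(-\infty,0)}(1-\e^y)^{\omega+q}\,\Pi_{i,k}(\dd y)+q_{i,k}G_{i,k}(\omega+q)\Big) & \text{if } k\ne i,
\end{cases}
\]
where $\kappa_i(q):=\psi_i(q)+q_{i,i}+B_{i,i}(q)$ is the cumulant of type $i$.

\begin{Thm}[Da Silva and Pardo]\label{thm:main}
Let $(v,\omega)$ be admissible and $z\in(0,\infty)\times\Ical$. The following hold under $\Phat_z$.
\begin{enumerate}
\item[(i)] The spine $(\Zhat(t),0\le t<b_\Lcal)$ is a self-similar Markov process with types, of index $\alpha$, whose MAP has matrix exponent $\Fhat$.
\item[(ii)] Given $\Sscr$, the growth-fragmentations $\widehat{\mathbf{X}}_{n,j}$, $n\ge0$, $j\ge1$, are independent, with respective laws $\mathbf{P}_{z_{n,j}}$.
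\end{enumerate}
\end{Thm}

\begin{Rk}
The conditional law in (ii) depends only on the states $z_{n,j}$. Hence (ii) remains true given any smaller $\sigma$--field for which these are measurable, such as the one generated by the spine and the pairs $(x(n,j),\Jhat_{n,j})$. We shall prove (ii) for the cell systems $\Chat_{n,j}$ themselves, with laws $\Pcal_{z_{n,j}}$.
\end{Rk}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textbf{Reduction to the homogeneous case.}
Take a system of index $0$ and apply the time change \eqref{eq:lamperti} to each of its cells. The result is a system of index $\alpha$. The sizes, marks and order of the jumps are unchanged, and so are the labels, the states $\Zcal_u(0)$ and the $\sigma$--fields $\Gscr_n$ and $\Sscr$. By \eqref{eq:def}, the operation therefore also maps the biased law of index $0$ to that of index $\alpha$.

The clocks add up along a line of descent. Hence the new spine is the Lamperti transform of the old one, and each new $\Chat_{n,j}$ is obtained from the old one by the same cell-by-cell operation. It is thus enough to prove both assertions when $\alpha=0$, which we now assume.

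\head{The first change of generation.}
Let $T:=b_{\Lcal(1)}$, and let $\Ccal^*$ be the subsystem $\Ccal_{\Lcal(1)}$ together with the leaf obtained by deleting the first letter of $\Lcal$.

\begin{Lem}\label{lem:first}
For every measurable $f\ge 0$,
\[
h(z)\,\Ehat_z[f(S_0)]=\Eb_z\Big[\sum_s h(Y(s))\,f(Z_{[0,s]})\Big].
\]
Given $S_0$, the systems $\Ccal^*$ and $\Chat_{0,j}$, $j\ge1$, are independent, with laws $\Phat_{\Zhat(T)}$ and $\Pcal_{z_{0,j}}$.
\end{Lem}

\begin{proof}
Fix $a\in\N$. Let $\Phi\ge0$ be a function of $Z$ and $(\Ccal_{a'})_{a'\ne a}$, and let $\Psi\ge0$ be a function of a system with a leaf. We claim that
\begin{equation}\label{eq:shift}
h(z)\,\Ehat_z\big[\Phi\,\Psi(\Ccal^*);\,\Lcal(1)=a\big]=\Ecal_z\big[\Phi\,h(\Zcal_a(0))\,\Ehat_{\Zcal_a(0)}[\Psi]\big].
\end{equation}
By a monotone class argument, we may assume that $\Phi$ is $\Gscr_{n+1}$--measurable and that $\Psi=\Psi_0\one_{\{\Lcal(n+1)=w\}}$ with $\Psi_0$ measurable for $\Gscr_n$. By \eqref{eq:def}, the left side is then $\Ecal_z[\Phi\,\Psi_0(\Ccal_a)\,h(\Zcal_{aw}(0))]$. Given $Z$ and the other subsystems, $\Ccal_a$ has law $\Pcal_{\Zcal_a(0)}$, so a second use of \eqref{eq:def} gives \eqref{eq:shift}.

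For a birth time $s$ of $Z$, let $\Dcal_j(s)$, $j\ge1$, be the systems that would be left behind if the spine passed to the daughter born at $s$. They are the subsystems of the earlier daughters and the continuation of Eve after $s$, and none involves the subsystem born at $s$. Their initial states $z_j(s)$ are determined by $Z_{[0,s]}$. For measurable $g_j$ with values in $[0,1]$, summing \eqref{eq:shift} over $a$ yields
\begin{equation}\label{eq:cut}
h(z)\,\Ehat_z\Big[f(S_0)\Psi(\Ccal^*)\prod_j g_j(\Chat_{0,j})\Big]
=\Ecal_z\Big[\sum_s h(Y(s))\,f(Z_{[0,s]})\,\Ehat_{Y(s)}[\Psi]\prod_j g_j(\Dcal_j(s))\Big].
\end{equation}
Taking $\Psi=g_j=1$ proves the first statement.

To prove the second, enumerate the birth times by stopping times: for $r\in\N$ and $m\in\mathbb{Z}$, take the $r$-th birth whose size lies in $[2^m,2^{m+1})$. Let $\tau$ be one of these, and work on $\{\tau<\infty\}$. Given $Z_{[0,\tau]}$, the future of Eve has law $\Pb_{Z(\tau)}$. Given all of $Z$, the subsystems of her daughters are independent, each with the law prescribed by its initial state. Consequently, given $Z_{[0,\tau]}$, the $\Dcal_j(\tau)$ are independent with laws $\Pcal_{z_j(\tau)}$. We may therefore replace $g_j(\Dcal_j(s))$ by $\Ecal_{z_j(s)}[g_j]$ in \eqref{eq:cut}. By the first statement, the right side of \eqref{eq:cut} becomes
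\[
h(z)\,\Ehat_z\Big[f(S_0)\,\Ehat_{\Zhat(T)}[\Psi]\prod_j\Ecal_{z_{0,j}}[g_j]\Big].\qedhere
\]
\end{proof}

\head{The law of the spine.}
For a bounded measurable complex functional $\Gamma$ on paths, put
\[
U_t(z):=\Ehat_z\big[\Gamma(\Zhat(t+\cdot))\big].
\]

\step{A renewal equation.}
Write $Z\oplus_s\eta$ for the path that follows $Z$ on $[0,s)$ and then continues with the path $\eta$. By Lemma \ref{lem:first},
\begin{equation}\label{eq:concat}
h(z)\,U_t(z)=\Eb_z\Big[\sum_s h(Y(s))\int\Gamma\big((Z\oplus_s\eta)(t+\cdot)\big)\,\Phat_{Y(s)}(\Zhat\in\dd\eta)\Big].
\end{equation}
For $s\le t$, the integral equals $U_{t-s}(Y(s))$. For $s>t$, we have $(Z\oplus_s\eta)(t+\cdot)=Z(t+\cdot)\oplus_{s-t}\eta$. The sum over $s>t$ is thus the sum in \eqref{eq:concat} for time $0$, evaluated on the path $Z(t+\cdot)$. By the Markov property of $Z$, its conditional mean given $Z_{[0,t]}$ is $h(Z(t))U_0(Z(t))$. Hence
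\begin{equation}\label{eq:renewal}
h(z)\,U_t(z)=\Eb_z\big[h(Z(t))\,U_0(Z(t))\big]+\Eb_z\Big[\sum_{s\le t}h(Y(s))\,U_{t-s}(Y(s))\Big].
\end{equation}
For $\Gamma=1$ and $z=(1,i)$, both terms on the right are nonnegative and at most $v_i$. The first one shows that $F(\omega)$ is finite. By \eqref{eq:comp}, the second is at least $(B(\omega)v)_i\int_0^t(\e^{sF(\omega)})_{i,i}\,\dd s$, so $B(\omega)$ is finite too.

\step{Solving the equation.}
Let $q\in\mathrm{i}\R$, and suppose that $\Gamma$ has \emph{degree} $q$, in the sense that multiplying all sizes by $c>0$ multiplies $\Gamma$ by $c^q$. By \eqref{eq:def}, this dilation maps $\Phat_{x,i}$ to $\Phat_{cx,i}$. Hence $U_t(x,i)=x^qu_i(t)$, where $u_i(t):=U_t(1,i)$. Set $y(t):=Du(t)$, and write $F$ and $B$ for $F(\omega+q)$ and $B(\omega+q)$. By \eqref{eq:exp} and \eqref{eq:comp}, equation \eqref{eq:renewal} reads
\[
y(t)=\e^{tF}y(0)+\int_0^t\e^{sF}B\,y(t-s)\,\dd s=\e^{tF}\Big(y(0)+\int_0^t\e^{-sF}B\,y(s)\,\dd s\Big).
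\]
Since $y$ is bounded and measurable, the last expression shows that it is continuous, then that it is $C^1$, and that $y'=(F+B)y$. In view of \eqref{eq:Fhat},
\begin{equation}\label{eq:solution}
u(t)=\e^{t\Fhat(q)}u(0).
\end{equation}

\step{Identifying the spine.}
We apply \eqref{eq:solution} three times. With $\Gamma=1$, it gives $\e^{t\Fhat(0)}\one=\one$, that is, $\Fhat(0)\one=0$. With $\Gamma(\eta)=\one_{\{\eta(0)\ne\partial\}}$, it gives $\Phat_{1,i}(b_\Lcal>t)=(\e^{t\Fhat(0)}\one)_i=1$, so $b_\Lcal=\infty$ almost surely. Finally, for times $0=t_0<\dots<t_m$, types $i_0,\dots,i_m$ and $q_1,\dots,q_m\in\mathrm{i}\R$, it gives
\begin{equation}\label{eq:fdd}
\Ehat_{1,i_0}\bigg[\prod_{r=1}^m\bigg(\frac{\Xhat(t_r)}{\Xhat(t_{r-1})}\bigg)^{q_r}\one_{\{\Jhat(t_r)=i_r\}}\bigg]
=\prod_{r=1}^m\big(\e^{(t_r-t_{r-1})\Fhat(q_r)}\big)_{i_{r-1},i_r}.
\end{equation}
Indeed, as $\Xhat(0)=1$, the integrand is a functional of $\Zhat(t_1+\cdot)$ of degree $q_1$. For this functional, $u_k(0)=0$ when $k\ne i_1$, and $u_{i_1}(0)$ is an expectation of the same form with $m-1$ factors. So \eqref{eq:fdd} follows from \eqref{eq:solution} by induction on $m$.

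It remains to note that $\Fhat$ has the form \eqref{eq:F}. Its off-diagonal entries are Laplace transforms of finite measures, and $\Fhat(0)$ is an intensity matrix because $\Fhat(0)\one=0$. On the diagonal,
\[
\Fhat_{i,i}(q)-\Fhat_{i,i}(0)=\big(\psi_i(\omega+q)-\psi_i(\omega)\big)+\big(B_{i,i}(\omega+q)-B_{i,i}(\omega)\big)
\]
is the sum of an Esscher transform of $\psi_i$ and a compound Poisson exponent. Thus there is an unkilled MAP with exponent $\Fhat$, and it satisfies the analogue of \eqref{eq:fdd} by \eqref{eq:exp} and the Markov additive property. Characteristic functions determine laws, so the c\`adl\`ag process $(\log\Xhat,\Jhat)$ has the law of that MAP. By scaling, this proves (i) for every initial size.

\head{The law of the systems left behind.}
For $n\ge1$, the objects $S_n$ and $\Chat_{n,j}$ are the objects $S_{n-1}$ and $\Chat_{n-1,j}$ of $\Ccal^*$. We claim that, for all $N\geq0$, all $z$ and all measurable $f_n,g_{n,j}$ with values in $[0,1]$,
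\[
\Ehat_z\Big[\prod_{n<N}\Big(f_n(S_n)\prod_j g_{n,j}(\Chat_{n,j})\Big)\Big]
=\Ehat_z\Big[\prod_{n<N}\Big(f_n(S_n)\prod_j\Ecal_{z_{n,j}}[g_{n,j}]\Big)\Big].
\]
This is trivial for $N=0$. For the induction step, condition both sides on $S_0$ and apply Lemma \ref{lem:first}. The factors with $n=0$ then agree. Those with $n\ge1$ agree by the induction hypothesis under $\Phat_{\Zhat(T)}$. The claim follows, and a monotone class argument gives (ii). \qed

\begin{Rk}
The proof also gives the joint law of the spine and its generation $n_t$ at time $t$, which is left implicit in \cite{DP21}. Let $\alpha=0$, and insert a factor $\theta^{n_t}$, with $\theta\in[0,1]$, in the definition of $U_t$. This multiplies the second term of \eqref{eq:renewal} by $\theta$ and leaves the first unchanged. Hence, for $q\in\mathrm{i}\R$,
\[
\Ehat_{1,i}\big[\Xhat(t)^q\,\theta^{n_t};\,\Jhat(t)=k\big]=\frac{v_k}{v_i}\Big(\e^{t(F(\omega+q)+\theta B(\omega+q))}\Big)_{i,k}.
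\]
\end{Rk}

\end{document}
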